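\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Quadric bundles and the Tsen--Lang bound]{Quadric bundles over products of projective spaces and the Tsen--Lang bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
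Liang and Xu proved that a very general hypersurface of multidegree $(2,\dots,2)$ in a product of at least three projective spaces of equal dimension is not stably rational. For factors of unequal dimension this can fail: when one factor is large, the theorem of Tsen and Lang makes the hypersurface rational. We show that this classical bound is asymptotically sharp. Let $s\ge2$ and $d_1,\dots,d_s\ge 2$. For a very general hypersurface of multidegree $(d_1,\dots,d_s,2)$ in $\PP^{m_1}\times\dots\times\PP^{m_s}\times\PP^n$ with $n\ge\max m_i$, the passage from stable irrationality to rationality occurs at $n\sim\prod\binom{m_i+d_i}{d_i}$ as the $m_i$ grow.

The proof is an explicit degeneration. We rescale the normal directions of a sparse toric subvariety, each at its own speed, and obtain in the limit a diagonal quadric bundle whose zero-cycles are detected by a symbol in Milnor $K$-theory.
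\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and context}
A quadric bundle of positive relative dimension over a rational variety is rational if its generic fibre is smooth and has a rational point. The theorem of Tsen and Lang provides such a point when the fibres have large dimension. In the other direction, Colliot-Th\'el\`ene and Ojanguren \cite{CTO} used Pfister forms to construct quadric bundles that are not stably rational. The specialization method of Voisin \cite{Voi} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} turns such examples into statements about very general members of families. This was carried out by Hassett, Pirutka and Tschinkel \cite{HPT} for bidegree $(2,2)$ in $\PP^2\times\PP^3$, and by Schreieder \cite{Sch1,Sch2} in all dimensions, with degrees that grow with the dimension. Further cases come from toric degenerations \cite{NO} and from degenerations of affine varieties \cite{LS}.

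Results with bounded degree and unbounded dimension are recent. Hotchkiss \cite{Hot} showed that very general hypersurfaces of degree at least five are stably irrational in every positive dimension. B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ} did the same for quartics.

\subsection{The question}
Liang and Xu \cite{LX} extended these results to products of projective spaces. For $r\ge3$ they show that a very general ample hypersurface in $(\PP^N)^r$ is stably rational if and only if it is linear in one of the factors \cite[Corollary~1.4]{LX}. The essential case is multidegree $(2,\dots,2)$. Their main results for factors of unequal dimension \cite[Theorem~1.5, Corollary~1.7]{LX} require degree at least three in every factor of dimension at least two.

For degree two, the answer must depend on the relative sizes of the factors. Consider a hypersurface
\begin{equation}\label{eq:X}
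X\subset \PP^{m_1}\times\dots\times\PP^{m_s}\times\PP^n
\quad\text{of multidegree }(d_1,\dots,d_s,2),
\end{equation}
where all $m_i\ge1$, and put
\[
\Theta=\prod_{i=1}^s\binom{m_i+d_i}{d_i}.
\]
Expanding the equation in the monomials of the first $s$ factors gives $\Theta$ quadrics in $\PP^n$. If $n\ge\Theta$, they have a common zero, and a general $X$ is rational. So one is led to ask: \emph{How far below $\Theta$ does a very general $X$ remain stably rational?} For multidegree $(2,2,2)$ in $\PP^m\times\PP^m\times\PP^n$, for example, \cite{LX} treats $n=m$, while $\Theta\sim m^4/4$.

\subsection{The results}
We work over an uncountable algebraically closed field $k$ of characteristic different from $2$. A hypersurface is \emph{very general} if the coefficients of some equation for it are algebraically independent over the prime field.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $d_1,\dots,d_s\ge2$. There are constants $c,C>0$, depending only on the $d_i$, with the following property. Let $X$ as in \eqref{eq:X} be very general, with $n\ge\max_i m_i\ge C$. If
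\[
n\le\Bigl(1-\frac{C}{\min_i m_i}\Bigr)\Theta\qquad\text{or}\qquad n\le c\,\Theta,
\]
then $X$ has no decomposition of the diagonal. In particular, $X$ is neither stably rational nor retract rational.
\end{theorem}

The complementary statement is classical. We record it in a form that is sharper for small factors.

\begin{proposition}\label{prop:rational}
If $n\ge\prod_{i=1}^s\min\bigl\{2^{m_i},\binom{m_i+d_i}{d_i}\bigr\}$, then a general $X$ as in \eqref{eq:X} is rational.
\end{proposition}

In multidegree $(2,\dots,2)$ the assumption $n\ge\max m_i$ only fixes the order of the factors, and we obtain the following.

\begin{corollary}\label{cor:two}
Fix $r\ge3$. Let $X\subset\PP^{n_1}\times\dots\times\PP^{n_r}$ be very general of multidegree $(2,\dots,2)$, where $n_1\le\dots\le n_r$. As $n_1\to\infty$,
\begin{align*}
&X\text{ is not stably rational if } n_r\le(1-o(1))\textstyle\prod_{i<r}(n_i^2/2),\\
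&X\text{ is rational if } n_r\ge(1+o(1))\textstyle\prod_{i<r}(n_i^2/2).
\end{align*}
\end{corollary}

The bounds are effective. For instance, let $m\ge100$. A very general hypersurface of multidegree $(2,2,2)$ in $\PP^1\times\PP^m\times\PP^n$ is not stably rational for $m\le n\le m^2-36m$, and it is rational for $n\ge m^2+3m+2$.

Our reference varieties are of the kind introduced in \cite{CTO,Sch1,Sch2}; a convex-geometric criterion for such varieties also appears in \cite[\S3.1]{LX}. To reach them in low degree we use a device from \cite[\S4]{BBPZ}: a product of two binomials becomes a monomial times a square after a weighted rescaling. There the binomials vanish on a Segre variety, on which many monomials agree up to squares. Each such coincidence costs one dimension. The new ingredient here is a sparse configuration of exponents, described in Section~\ref{sec:construction}. It has enough binomial relations for the degeneration to exist, and so few that almost all of the $\Theta$ monomials stay distinct up to squares.

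We do not determine the exact threshold: a window of relative width $O(1/\min m_i)$ remains. The construction uses $s\ge2$ in an essential way and says nothing about products of two projective spaces.

\section{Preliminaries}

\subsection{Zero-cycles and specialization}
A smooth projective variety $X$ over an algebraically closed field has a \emph{decomposition of the diagonal} if $[\Delta_X]=[X\times x]+Z$ in the Chow group of $X\times X$, where $x$ is a point and the support of $Z$ does not dominate the first factor. In that case $\deg\colon\CH_0(X_L)\to\ZZ$ is an isomorphism for every field extension $L$. Retract rational varieties, and hence stably rational ones, have such a decomposition; see \cite[\S1]{CTP}. By spreading out and specializing, its existence is unchanged by an extension of algebraically closed fields.

Following \cite{LS}, we specialize in non-proper families. We include the short proofs of the two statements that we need.

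\begin{definition}
A separated scheme $U$ of finite type over an algebraically closed field $\Omega$ is \emph{obstructed} if, for some field $L\supset\Omega$, the smooth locus of $U$ has an $L$-point whose class in $\CH_0(U_L)$ is nonzero.
\end{definition}

\begin{lemma}\label{lem:spec}
Let $\mathcal U$ be flat, separated and of finite type over $\Omega[[\eps]]$. If the special fibre is obstructed, then so is the geometric generic fibre.
\end{lemma}

\begin{proof}
Let $P$ be a smooth $L$-point of the special fibre with nonzero class. By Hensel's lemma it lifts to a point $\widetilde P\in\mathcal U(L[[\eps]])$. Every finite extension of $\Omega((\eps))$ has the form $\Omega((\eps'))$, and its tensor product with $L((\eps))$ is the field $L((\eps'))$. The union $L_\infty$ of these fields contains an algebraic closure of $\Omega((\eps))$.

Suppose that the class of $\widetilde P$ vanishes over $L_\infty$. Then it vanishes over some $L((\eps'))$. The specialization homomorphism for $\mathcal U\otimes L[[\eps']]$, see \cite[\S20.3]{Ful}, sends this class to $[P]$, a contradiction.
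\end{proof}

We use affine coordinates on each factor in \eqref{eq:X}. A polynomial in these coordinates is \emph{admissible} if it has degree at most $d_i$ in those of $\PP^{m_i}$ and degree at most $2$ in those of $\PP^n$.

\begin{lemma}\label{lem:general}
Let $\Omega\supset k$ be algebraically closed, and let $f\neq0$ be an admissible polynomial over $\Omega$. Let $W$ be the open subset of the affine chart on which a given set of coordinates is invertible. If $\{f=0\}\cap W$ is obstructed, then a very general $X$ as in \eqref{eq:X} has no decomposition of the diagonal.
\end{lemma}

\begin{proof}
Let $g$ be a linear combination of all admissible monomials whose coefficients lie in $\Omega[[\eta]]$ and are algebraically independent over $\Omega(\eta)$. The homogenization of $f+\eta g$ defines a very general, hence smooth, hypersurface $X'$ over an algebraic closure of $\Omega((\eta))$. By Lemma~\ref{lem:spec}, $X'\cap W$ is obstructed.

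The complement $X'\setminus W$ contains a rational point. A decomposition of the diagonal of $X'$ would therefore give $\CH_0((X'\cap W)_L)=0$ for all $L$. So $X'$ has none. Both $X$ and $X'$ are base changes of the geometric generic hypersurface over the prime field, so $X$ has none either.
\end{proof}

\subsection{Symbols and Pfister forms}
All fields below contain $k$, so $-1$ is a square. Write $k_*(F)=K^M_*(F)/2$. For $t_1,\dots,t_D\in F^*$, consider the Pfister form with diagonal coefficients $t^v=\prod t_j^{v_j}$, $v\in\{0,1\}^D$. We use two standard facts.
\begin{itemize}
\item[(a)] If this form is isotropic, then $\{t_1,\dots,t_D\}=0$ in $k_D(F)$; see \cite{EL}.
\item[(b)] Let $\Gamma$ be a regular proper curve over a field $L$, and let $\beta\in k_{D+1}(L(\Gamma))$. Then $\sum_{P}\Nm_{L(P)/L}\partial_P\beta=0$, where $P$ runs over the closed points of $\Gamma$; see \cite[Proposition~2.2]{Ros}.
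\end{itemize}
The next observation is well known, and it plays the same role in \cite{Hot,BBPZ}.

\begin{lemma}\label{lem:min}
Let $F$ be complete for a discrete valuation $\val$ of residue characteristic different from $2$. If $\sum a_jz_j^2$ is anisotropic over $F$, then
$\val(\sum a_jz_j^2)=\min_j\val(a_jz_j^2)$ for all $z_j\in F$.
\end{lemma}

\begin{proof}
Suppose that the minimum is attained at $j=1$ and that the sum $S$ has larger valuation. Then $1-S/(a_1z_1^2)$ is a nonzero square $\rho^2$. Replacing $z_1$ by $\rho z_1$ gives an isotropic vector.
\end{proof}

\subsection{Diagonal quadric bundles over a torus}
Let $M=\ZZ^D$ with $D\ge1$, and let $T$ be the torus with characters $t^v$, $v\in M$. The \emph{class} of $v\in M$ is its image in $M/2M$. Let $\lambda$ be transcendental over $k$, and let $k_1$ be an algebraic closure of $k(\lambda)$.

\begin{proposition}\label{prop:reference}
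Let $\mu_1,\dots,\mu_N,w\in M$, and let $V\subset M$ be finite. Assume that
\begin{enumerate}
\item the $\mu_j$ and the elements of $V$ have pairwise distinct classes,
\item the vectors $v-w$, $v\in V$, generate $M\otimes\RR$ as a convex cone,
\item $w$ has the same class as one of the $\mu_j$.
\end{enumerate}
Then the hypersurface $U\subset T\times\Aff^N$ over $k_1$ given by
\begin{equation}\label{eq:reference}
\sum_{j=1}^N t^{\mu_j}z_j^2+\lambda\sum_{v\in V}t^v=t^w
\end{equation}
is obstructed.
\end{proposition}

\begin{proof}
Put $\alpha=\{t_1,\dots,t_D\}$.

\emph{Step 1: points at which $\alpha\neq0$ are integral.}
Let $F\supset k_1$ be complete for a discrete valuation that is trivial on $k_1$. Let $(t,z)\in U(F)$ be a point with $\alpha\ne0$ in $k_D(F)$. Since $\lambda$ is a square, (1) shows that the diagonal form with coefficients $t^{\mu_j}$ and $\lambda t^v$ is a subform of the Pfister form. It is anisotropic by (a). Lemma~\ref{lem:min} and \eqref{eq:reference} give
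\[
\val(t^v)\ge\val(t^w)\quad(v\in V),\qquad \val(t^{\mu_j}z_j^2)\ge\val(t^w)\quad(1\le j\le N).
\]
By (2), the first inequalities force $\val(t^v)=0$ for all $v\in M$. The second ones then give $\val(z_j)\ge0$. So $(t,z)$ is a point of $U$ over the valuation ring.

\emph{Step 2: a homomorphism on zero-cycles.}
For $L\supset k_1$ and a closed point $P\in U_L$, put
\[
\Phi(P)=\Nm_{L(P)/L}\,\alpha(P)\in k_D(L),
\]
as in Merkurjev's pairing \cite{Mer}. We claim that $\Phi$ factors through $\CH_0(U_L)$. Let $\Gamma_0\subset U_L$ be an integral closed curve, let $\Gamma$ be its regular proper model, and let $g\in L(\Gamma)^*$.

At a point $P$ of the normalization of $\Gamma_0$ the $t_j$ are units, so $\partial_P(\{g\}\cdot\alpha)=\val_P(g)\,\alpha(P)$. At every other point of $\Gamma$, Step~1 shows that $\alpha$ vanishes over the completion, so the residue is zero. Hence $\Phi(\operatorname{div}g)=0$ by (b).

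\emph{Step 3: a point with nonzero image.}
Say $w-\mu_1\in2M$. Let
\[
\rho=\Bigl(1-\lambda\sum_{v\in V}t^{v-w}\Bigr)^{1/2},\qquad L=k_1(T)(\rho).
\]
Setting $z_1=\rho\, t^{(w-\mu_1)/2}$ and $z_j=0$ for $j>1$ defines a point $P\in U(L)$. It is smooth because $z_1\ne0$, and $\Phi(P)=\alpha$.

Suppose that $\alpha=0$ over $L$. Then $\alpha=0$ over $E(T)(\rho)$ for a finite extension $E$ of $k(\lambda)$. The completion of $E$ at a place over $\lambda=0$ has the form $k((\pi))$, and $E(T)(\rho)$ embeds in $k(T)((\pi))$ by Hensel's lemma. Specializing, we get $\alpha=0$ in $k_D(k(T))$. This is false, since the iterated residue of $\alpha$ along $t_1,\dots,t_D$ is $1$. Hence $[P]\neq0$.
\end{proof}

\section{Constructing the degeneration}\label{sec:construction}

In this section we prove Theorem~\ref{thm:main}. We order the factors so that $m:=m_s=\max_i m_i$, and we assume $m\ge50s$. Put $p=\lfloor m/3\rfloor$. For $i<s$, choose integers $p_i$ with
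\begin{equation}\label{eq:room}
1\le p_i\le\frac{m_i+1}{2},\qquad 3p+\sum_{i<s}(p_i-1)\le n.
\end{equation}

\subsection{A sparse toric subvariety}
Let $M=M_1\oplus\dots\oplus M_s$. Here $M_i$ has basis $e_{i,1},\dots,e_{i,p_i}$ for $i<s$, and $M_s$ has basis $e_1,\dots,e_p$. Put $e_{p+1}=e_1$, and put $g_1=g_2=0$ and $g_j=e_{j-2}$ for $3\le j\le p$. Define
\[
c_j=e_j+e_{j+1},\qquad b_j=g_j-e_j,\qquad b_{i,j}=e_{i,j-1}-e_{i,j},
\]
and
\begin{align*}
A_s&=\{0\}\cup\{e_j,\,c_j,\,b_j:1\le j\le p\},\\
A_i&=\{0\}\cup\{e_{i,j}:1\le j\le p_i\}\cup\{b_{i,j}:2\le j\le p_i\}\qquad(i<s).
\end{align*}
Thus $|A_s|=3p+1$, and $|A_i|=2p_i$ for $i<s$.

We attach labels in $M$ to some of the affine coordinates. For $1\le i\le s$ and each nonzero $a\in A_i$, choose a coordinate $x_a$ of $\PP^{m_i}$. For each nonzero $a\in A_s$, and each $a=e_{i,j}$ with $i<s$ and $j\ge2$, choose a coordinate $y_a$ of $\PP^n$. By \eqref{eq:room} these coordinates can be taken distinct. We set $x_0=y_0=1$. The \emph{label} of a monomial in the $x_a$ and $y_a$ is the sum of its indices. All other coordinates are \emph{unlabelled}.

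The equations $x_a=t^a$, $y_a=t^a$, together with the vanishing of the unlabelled coordinates, embed the torus $T$ of $M$ in the affine chart. The next lemma says that few monomials become equal up to squares on $T$. Let $\kappa_i$ be the number of classes of sums of $d_i$ elements of $A_i$. Binomial coefficients $\binom{a}{b}$ with $a<b$ are zero.

\begin{lemma}\label{lem:count}
We have $\kappa_i\ge2$ for all $i$. Moreover,
\[
\kappa_s\ge 3^{d}\binom{p-2d}{d}\quad(1\le d\le d_s),\qquad
\kappa_i\ge2^{d_i}\binom{p_i-d_i}{d_i}\quad(i<s).
\]
\end{lemma}

\begin{proof}
Each $A_i$ contains $0$ and a basis vector. This gives the first claim, and it shows that sums of fewer than $d_i$ elements are counted too.

Choose indices $3\le j_1<\dots<j_d\le p$ with consecutive differences at least $3$. There are $\binom{p-2d}{d}$ such choices. For each chosen $j$, take one of $e_j$, $c_{j-1}$, $b_j$. Modulo $2$ these vectors have supports $\{j\}$, $\{j-1,j\}$, $\{j-2,j\}$. All choices can be read off from the class of the sum, starting with its largest index. For $i<s$, argue in the same way with $e_{i,j}$ and $b_{i,j}$, using indices $2\le j\le p_i$ with differences at least $2$.
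\end{proof}

\subsection{Modification techniques}
The coordinates $x_a$ whose label is a basis vector of $M$ will be the coordinates $t$ of the torus. We call the other labelled coordinates \emph{auxiliary}, and we order them as follows:
\begin{enumerate}
\item $y_{c_1},\dots,y_{c_p}$,
\item the other $y_a$, in any order,
\item $x_{c_1},\dots,x_{c_p}$,
\item the $x_{b_j}$ and the $x_{b_{i,j}}$, in any order.
\end{enumerate}
Choose positive integers $h(\xi)$ that decrease strictly along this order. For each auxiliary coordinate $\xi$ introduce a variable $z_\xi$, and put $\chi_\xi=1+\eps^{h(\xi)}z_\xi$. We substitute
\begin{equation}\label{eq:subst}
x_a=t^a\ \text{ ($a$ a basis vector)},\qquad
x_a=t^a\chi_{x_a}\ \text{ (other $a\neq0$)},\qquad
y_a=x_a\chi_{y_a}.
\end{equation}
Over $k_1((\eps))$, this identifies the locus where all labelled coordinates are invertible with the locus where the torus coordinates and all $\chi_\xi$ are invertible. A monomial with label $v$ becomes $t^v$ modulo $\eps$.

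We say that a polynomial $P$ \emph{unfolds $\xi$ with exponent $\mu\in M$} if, after \eqref{eq:subst},
\[
P\equiv\eps^{2h(\xi)}\,t^{\mu}z_\xi^2\pmod{\eps^{2h(\xi)+1}}.
\]
Multiplying $P$ by a monomial in the labelled coordinates adds its label to $\mu$.

\begin{lemma}\label{lem:unfold}
\leavevmode
\begin{enumerate}
\item Let $a\in A_s\setminus\{0\}$, and let each of $v,v'\in A_s$ be zero or the label of a $y$-coordinate that precedes $y_a$. Then
\[
Q(a;v,v')=(x_vy_a-x_ay_v)(x_{v'}y_a-x_ay_{v'})
\]
unfolds $y_a$ with exponent $2a+v+v'$.
\item The polynomial $R_1=(x_{c_1}-x_{e_2}y_{e_1})^2$ unfolds $x_{c_1}$ with exponent $2c_1$. For $2\le j\le p$,
\[
R_j=(x_{c_j}-x_{e_{j+1}}y_{e_j})(x_{c_j}y_{e_{j-1}}-x_{e_{j+1}}y_{c_{j-1}})
\]
unfolds $x_{c_j}$ with exponent $2c_j+e_{j-1}$.
\item For $1\le j\le p$,
\[
S_j=(x_{b_j}y_{e_j}-x_{g_j})(x_{b_j}y_{c_j}-x_{g_j}y_{e_{j+1}})
\]
unfolds $x_{b_j}$ with exponent $2g_j+e_{j+1}$.
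\item For $i<s$ and $2\le j\le p_i$, the polynomials
\[
(y_{e_{i,j}}-x_{e_{i,j}})^2\qquad\text{and}\qquad(x_{b_{i,j}}y_{e_{i,j}}-x_{e_{i,j-1}})^2
\]
unfold $y_{e_{i,j}}$ and $x_{b_{i,j}}$, respectively, with exponents in $2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each binomial above, the two monomials have the same label $\ell$. Let $\xi$ be the coordinate to be unfolded. After \eqref{eq:subst}, the quotient of the first monomial by the second is $\chi_\xi$ times a Laurent monomial in the $\chi_{\xi'}$ with $\xi'$ earlier than $\xi$. In (1) the quotients are $\chi_{y_a}/\chi_{y_v}$ and $\chi_{y_a}/\chi_{y_{v'}}$, where $\chi_{y_0}=1$. For the second binomials of $R_j$ and $S_j$ they are
\[
\chi_{x_{c_j}}\cdot\frac{\chi_{y_{e_{j-1}}}}{\chi_{x_{c_{j-1}}}\chi_{y_{c_{j-1}}}}
\qquad\text{and}\qquad
\chi_{x_{b_j}}\cdot\frac{\chi_{x_{c_j}}\chi_{y_{c_j}}}{\chi_{y_{e_{j+1}}}}.
\]
For the first polynomial in (4) the quotient is $\chi_\xi$. In the remaining cases $\xi$ is an $x$-coordinate and the quotient is $\chi_\xi\chi_{y}^{\pm1}$ for a single $y$-coordinate.

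Earlier coordinates satisfy $\chi_{\xi'}\equiv1$ modulo $\eps^{h(\xi)+1}$. So each binomial is congruent to $\eps^{h(\xi)}t^\ell z_\xi$ modulo $\eps^{h(\xi)+1}$. Multiplying the two binomials gives the result.
\end{proof}

The polynomials in (1)--(3) involve only $\PP^{m_s}$ and $\PP^n$. Those in (4) involve only $\PP^{m_i}$ and $\PP^n$. Each has degree at most two in both of its factors.

\subsection{Choosing the terms}

\begin{proposition}\label{prop:construct}
Assume $m\ge50s$ and \eqref{eq:room}. If
\begin{equation}\label{eq:capacity}
n\le\kappa_1\cdots\kappa_s-(2s+1)m,
\end{equation}
then a very general $X$ as in \eqref{eq:X} has no decomposition of the diagonal.
\end{proposition}

\begin{proof}
We choose admissible polynomials of three kinds, which we call \emph{terms}:
\begin{itemize}
\item for each auxiliary coordinate $\xi$, a polynomial $P_\xi$ that unfolds it;
\item for each unlabelled coordinate $z$, a product $P_z$ of $z^2$ with a monomial in the labelled coordinates;
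\item a set $\mathcal V$ of monomials in the labelled coordinates.
\end{itemize}
For the last two kinds, the \emph{exponent} of the term is the label of the monomial. All exponents must have distinct classes. Put
\[
u=\prod_{i<s}x_{e_{i,1}},\qquad \omega=\sum_{i<s}e_{i,1},\qquad w=\omega+c_3.
\]
The class of $\omega$ is nonzero because $s\ge2$. The \emph{weight} of a class is the number of nonzero coordinates of its component in $M_s/2M_s$.

\emph{Step 1: the fixed terms.} We begin with the following $5p-1$ terms.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{role}&\text{range}&\text{term}&\text{class}\\ \hline
\text{unfolds }x_{c_1}&&R_1&0\\
\text{unfolds }x_{c_j}&2\le j\le p&R_j&e_{j-1}\\
\text{unfolds }y_{c_j}&2\le j\le p,\ j\ne4&Q(c_j;0,c_{j-1})&c_{j-1}\\ \hline
\text{unfolds }y_{c_1}&&u\,Q(c_1;0,0)&\omega\\
\text{unfolds }x_{b_j}&1\le j\le p&u\,S_j&\omega+e_{j+1}\\
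\text{unfolds }y_{c_4}&&u\,Q(c_4;0,c_3)&w\\
\text{lies in }\mathcal V&a\in\{c_j:j\ne3\}\cup\{b_1,\dots,b_p\}&u\,x_{c_3}x_a&w+a
\end{array}
\]
These classes are distinct. The two blocks are separated by $\omega$. The rows of the first block have weights $0$, $1$, $2$, and the first two rows of the second block have weights $0$ and $1$. In the last row, the vectors $a$ have distinct nonzero classes, none equal to that of $c_3$. The class $w+a$ has weight $3$ for $a=b_1,b_2$, and weight $2$ or $4$ otherwise.

\emph{Step 2: the flexible terms.} Call $(v,v')=(c_j,c_l)$ a \emph{tag} if $1\le j$ and $j+2\le l\le p-1$. There are $\binom{p-2}{2}$ tags, and their sums $v+v'$ have distinct classes of weight $4$. Each of the following terms depends on the choice of a tag.
\begin{itemize}
\item[(i)] For $a\in\{e_j,b_j:1\le j\le p\}$, the term $Q(a;v,v')$, which unfolds $y_a$.
\item[(ii)] For $i<s$ and $2\le j\le p_i$, the two polynomials of Lemma~\ref{lem:unfold}(4), each multiplied by $x_vx_{v'}$.
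\item[(iii)] For each unlabelled coordinate $z$ of $\PP^{m_i}$, the term $x_vx_{v'}z^2$ if $i<s$, and the term $y_vy_{v'}z^2$ if $i=s$.
\item[(iv)] For $i<s$, the monomial $x_vx_{v'}u/x_{e_{i,1}}$ and the monomials $x_vx_{v'}u\,x_a$ with $a\in A_i\setminus\{0\}$. We add these to $\mathcal V$.
\end{itemize}
All of them are admissible. In each case the component of the class in $M_s/2M_s$ is $v+v'$.

The terms in (i) and the terms in (iii) with $i=s$ number at most $2p+2$. Each $i<s$ contributes
\[
2(p_i-1)+(m_i-2p_i+1)+2p_i\le 2m
\]
terms. Discard the at most $2p-1$ tags whose sum has the class of some $c_3+a$ from the last row of the table. Since $3p\ge m-2$ and $m\ge50s$,
\[
\binom{p-2}{2}\ge\frac{m(m-19)}{18}\ge 2sm\ge(2p-1)+(2p+2)+2(s-1)m.
\]
So every term in (i)--(iv) can be given its own tag among those that remain. All classes chosen so far are then distinct. Their number is at most
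\[
(5p-1)+(2p+2)+2(s-1)m\le(2s+1)m.
\]

\emph{Step 3: the remaining coordinates of $\PP^n$.} Only the unlabelled coordinates of $\PP^n$ still lack a term, and there are at most $n$ of them. The labels of the admissible monomials in the $x_a$ represent $\kappa_1\cdots\kappa_s$ classes. By \eqref{eq:capacity}, for each such coordinate $z$ we can choose one of these monomials in a class not used before. Let $P_z$ be its product with $z^2$.

\emph{Step 4: convexity.} Let $V$ be the set of labels of $\mathcal V$, and let $\sigma$ be the convex cone generated by $V-w$. By Step~1, $\sigma$ contains all $b_j$ and all $c_j$ with $j\ne3$. We have $-e_1=b_1$, $-e_2=b_2$ and $-e_j=b_j-e_{j-2}$ for $j\ge3$, so $\sigma$ contains every $-e_j$ by induction. Each $e_j$ occurs in two of the vectors $c_l$, hence in one with $l\neq3$. Therefore $\sigma$ contains every $e_j$, and so it contains $M_s\otimes\RR$.

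Modulo this subspace, the monomials in (iv) contribute the vectors $-e_{i,1}$, $e_{i,j}$ and $e_{i,j-1}-e_{i,j}$. These generate $M_i\otimes\RR$ as a cone. Thus $\sigma=M\otimes\RR$.

\emph{Step 5: the degeneration.} Consider the admissible polynomial
\[
f=\sum_{\xi}\eps^{-2h(\xi)}P_\xi+\sum_{z}P_z+\lambda\sum_{P\in\mathcal V}P-u\,x_{c_3}
\]
over $k_1((\eps))$. After \eqref{eq:subst} it has coefficients in $k_1[[\eps]]$. Its reduction modulo $\eps$ is
\[
\sum_\xi t^{\mu_\xi}z_\xi^2+\sum_z t^{\mu_z}z^2+\lambda\sum_{v\in V}t^v-t^w,
\]
where $\mu_\xi$ and $\mu_z$ are the exponents of the terms. This is an equation of the form \eqref{eq:reference}. Condition (1) of Proposition~\ref{prop:reference} holds by Steps 1--3, and condition (2) holds by Step~4. Condition (3) holds because the term that unfolds $y_{c_4}$ has the class of $w$.

Let $\mathcal U$ be the zero scheme of $f$ in the open subset of $(T\times\Aff^N)\otimes k_1[[\eps]]$ where all $\chi_\xi$ are invertible. It is flat over $k_1[[\eps]]$, since $f$ is nonzero modulo $\eps$. As $\chi_\xi\equiv1$ modulo $\eps$, its special fibre is the whole hypersurface \eqref{eq:reference}, which is obstructed. Its generic fibre is the part of $\{f=0\}$ on which the labelled coordinates are invertible. Lemmas~\ref{lem:spec} and~\ref{lem:general} complete the proof.
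\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We take $C\ge50s$ and distinguish two cases.

\emph{Case 1: $m\le n<sm$.} Take $p_i=1$ for all $i<s$. Then \eqref{eq:room} holds. By Lemma~\ref{lem:count} with $d=2$,
\begin{equation}\label{eq:small}
\kappa_1\cdots\kappa_s\ge18\binom{p-4}{2}\ge(m-14)(m-17)\ge m(m-31).
\end{equation}
This is at least $(3s+1)m$, so \eqref{eq:capacity} holds and Proposition~\ref{prop:construct} applies.

\emph{Case 2: $n\ge sm$.} Take $p_i=\lceil m_i/2\rceil$. Again \eqref{eq:room} holds. By Lemma~\ref{lem:count}, there are constants $c_0,C_0>0$, depending only on the $d_i$, such that for all $i\le s$
\[
\kappa_i\ge\max\Bigl\{c_0,\ 1-\frac{C_0}{m_i}\Bigr\}\binom{m_i+d_i}{d_i}.
\]
Indeed, the binomial bounds in the lemma are $m_i^{d_i}/d_i!+O(m_i^{d_i-1})$, and $\kappa_i\ge2$ covers the finitely many small values of $m_i$. Since $\Theta\ge m^2/2$, we obtain
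\[
\frac{\kappa_1\cdots\kappa_s-(2s+1)m}{\Theta}\ge
\max\Bigl\{c_0^{\,s},\ 1-\frac{sC_0}{\min_i m_i}\Bigr\}-\frac{4s+2}{m}.
\]
Put $c=c_0^{\,s}/2$, and take $C\ge\max\{50s,\ sC_0+4s+2,\ (4s+2)/c\}$. Then either hypothesis of the theorem implies \eqref{eq:capacity}, and Proposition~\ref{prop:construct} applies. \qed

\section{Rationality above the threshold}

We use the theorem of Tsen, Lang and Nagata in the following form \cite{Lan,Nag}. Let $F$ have transcendence degree $\delta$ over an algebraically closed field. Then any $e$ quadratic forms over $F$ in more than $e\,2^{\delta}$ variables have a nontrivial common zero.

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Let $I$ be the set of indices with $2^{m_i}\le\binom{m_i+d_i}{d_i}$, and let $F$ be the function field of $\prod_{i\in I}\PP^{m_i}$. Expand the equation of $X$ in the monomials of the factors $\PP^{m_i}$ with $i\notin I$. The coefficients are $\prod_{i\notin I}\binom{m_i+d_i}{d_i}$ quadratic forms over $F$ in $n+1$ variables. By the assumption on $n$, they have a nontrivial common zero.

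So the generic fibre of $X\to\prod_i\PP^{m_i}$ has a rational point. For general $X$ this fibre is a smooth quadric of positive dimension. Hence it is rational over its field of definition, and $X$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:rational} with $s=r-1$, $m_i=n_i$, $n=n_r$ and $d_i=2$. As $n_1\to\infty$, we have $\Theta=(1+o(1))\prod_{i<r}(n_i^2/2)$.
\end{proof}

Finally, consider multidegree $(2,2,2)$ in $\PP^1\times\PP^m\times\PP^n$ with $m\ge100$. Here $s=2$ and $p_1=1$. By \eqref{eq:small}, Proposition~\ref{prop:construct} applies for $m\le n\le m^2-36m$. Proposition~\ref{prop:rational} applies for $n\ge2\binom{m+2}{2}$. These are the bounds stated in the introduction.

\end{document}
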